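# Arbitrarily many gaps in dimer coverings of Aztec rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that a fixed number of macroscopically separated monomers and separations on the symmetry axis of an Aztec rectangle obey Coulomb's law. We extend his theorem to any number of defects, in any positions on the axis. The number of dimer coverings is exactly a Coulomb product times a parity-dependent two-body correction. This gives a necessary and sufficient condition for Coulomb's law to hold stably, and shows that the optimal number of defects in a rectangle of height $2n$ is $o(n^{2/3})$. We then let the defects move freely. We find their limiting charge profile for all numbers of monomers and separations, which answers Ciucu's question on the shape of the "globular cluster." We also prove that $k$ free monomers are approximated in total variation by the Gaussian $\beta$-ensemble with $\beta=\frac12$ if and only if $k=o(n^{3/7})$.

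## 1. Introduction

The *Aztec rectangle* $AR_{p,q}$ has as vertices the points $(i,j)\in\{0,\dots,2q\}\times\{0,\dots,2p\}$ with $i+j$ odd. Two vertices are adjacent when they differ by $(\pm1,\pm1)$. The Aztec diamond is $AD_p=AR_{p,p}$.

Let $n\ge1$ and $k,l\ge0$, put $N=2n+k-l$, and assume $m:=k+l\ge1$. The horizontal symmetry axis $\ell$ of $AR_{2n,N}$ carries $N$ vertices, which we call the sites $1,\dots,N$. Choose disjoint sets of sites $H,S$ with $|H|=k$ and $|S|=l$. Delete the vertices in $H$; these are the *monomers*, of charge $+1$. Split each vertex in $S$ into two, one keeping the upper edges and the other the lower edges; these are the *separations*, of charge $-1$. The other $2n-2l$ sites are *regular*. Write $\mathrm M(H,S)$ for the number of perfect matchings of the resulting graph.

The correlation of monomers in a sea of dimers was introduced by Fisher and Stephenson [8], and Dubédat [6] determined its asymptotics in the plane. For defects on $\ell$, Ciucu [3, Theorem 1.1] found the product formula
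$$
\mathrm M(H,S)=2^{n^2+2n-l}\,\Delta_n^{-2}\,\Delta(\mathcal O)\Delta(\mathcal E).\tag{1.1}
$$
Here $\Delta_n=0!\,1!\cdots(n-1)!$ and $\Delta(T)=\prod_{x<y\text{ in }T}(y-x)$. The set $\mathcal O$ consists of $S$ and the 1st, 3rd, … regular sites, and $\mathcal E$ consists of $S$ and the 2nd, 4th, … regular sites. Related formulas for larger holes appear in [5].

The closest earlier result is [4, Theorems 8.11 and 8.14]. It says that $\mathrm M(H,S)/\mathrm M(AD_{2n})$ is asymptotic to a Coulomb product with explicit boundary factors. There $k$ and $l$ are fixed, all distances between defects and to the boundary are of order $n$, and the positions satisfy a rationality or Diophantine condition.

We remove all these hypotheses. Section 2 replaces the asymptotic formula by an identity valid for every $H$ and $S$. Section 3 determines when the correction to the Coulomb product is negligible, and deduces the theorem of [4] with an error term that is uniform in the number of defects.

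This uniformity allows us to sum over the positions of the defects. Section 4 finds the limit shape of free defects, asked for in [4, Section 10] in the case of monomers, and exhibits a phase transition when both charges are present. Section 5 gives the sharp range in which free monomers are described by a continuous Coulomb gas.

Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

## 2. An exact form of Coulomb's law

Let $d_1<\dots<d_m$ be the positions of the defects and $q_1,\dots,q_m$ their charges. Put $L_j=d_j-1$ and $R_j=N-d_j$. The *parity* of the $j$th defect is $\eta_j=(-1)^{d_j-j}$; note that $d_j-j$ counts the regular sites to its left. For $r\ge1$ define
$$
u(r)=\int_0^\infty\tanh^2(t/2)\,e^{-rt}\,\frac{dt}t,\qquad v(r)=\sum_{j\ge0}u(r+j).
$$
Since $r^2u(r)=\int_0^\infty\big(r\tanh\frac t{2r}\big)^2e^{-t}\,dt/t$ increases to $\frac14$, we have
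$$
\frac{u(1)}{r^2}\le u(r)\le\frac1{4r^2},\qquad u(r)\le v(r)\le\frac1{2r}.\tag{2.1}
$$
Let $A$ be the Glaisher–Kinkelin constant, and set
$$
\kappa=\frac{e^{1/4}}{2^{1/6}A^3},\qquad
\Lambda=\Big(\frac{\Delta_N}{\Delta_{2n}}\Big)^{1/2}\Big(\frac{2n}N\Big)^{1/8}e^{(u(2n)-u(N))/8}.
$$
The factor $\Lambda$ depends only on the size of the rectangle, and equals $1$ when $k=l$.

**Theorem 2.1.** *For all $n$, $H$ and $S$,*
$$
\frac{\mathrm M(H,S)}{\mathrm M(AD_{2n})}=\Lambda\,\kappa^m\prod_{j=1}^m\Big(\frac{\sqrt{2\pi}}{L_j!\,R_j!}\Big)^{q_j/2}\prod_{i<j}(d_j-d_i)^{q_iq_j/2}\;e^{\Theta},\tag{2.2}
$$
*where*
$$
\Theta=\frac12\sum_{i<j}\eta_i\eta_j\,u(d_j-d_i)+\frac12\sum_j\eta_j\big(v(d_j)+v(N+1-d_j)\big).\tag{2.3}
$$

**Remark 1.** Once the parities are recorded, the defects interact only in pairs and with the boundary. The charges interact logarithmically, and the parities through a potential of size about $1/(8r^2)$. The fact that $\Theta$ ignores the charges is a finite size form of the exactness lemma [3, Lemma 4.1]. The identity $u(r-1)+2u(r)+u(r+1)=\log\frac{r^2}{r^2-1}$ explains why the Coulomb interaction of two dipoles is either doubled or cancelled in [4, Theorem 2.1].

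Let $\sigma_x$ be $+1,-1,+1,\dots$ on successive regular sites and $0$ on defects. We need the following generating function.

**Lemma 2.2.** *Let $Q(z)=\sum_{x<y}\sigma_x\sigma_yz^{y-x}$ and $\tau=\frac{1-z}{1+z}$. Then*
$$
\begin{aligned}
Q(z)={}&-\frac{(N-m)z}{1+z}+\frac{m\tau z}{1+z}+\frac{(1-\tau^2)(1-z^N)}4\\
&-\frac\tau{1+z}\sum_j\eta_j\big(z^{d_j}+z^{N+1-d_j}\big)-\tau^2\sum_{i<j}\eta_i\eta_jz^{d_j-d_i}.
\end{aligned}
$$

*Proof.* Let $\eta(y)$ be $-1$ raised to the number of regular sites to the left of $y$. Then $\eta(1)=\eta(N+1)=1$ and $\eta(d_j)=\eta(d_j+1)=\eta_j$. At a regular site, $\sigma_y=\eta(y)=-\eta(y+1)$. Induction on $y$ gives
$$
\sum_{x<y}\sigma_xz^{y-x}=\frac{z^y-\eta(y)z}{1+z}+\tau\sum_{d_j<y}\eta_jz^{y-d_j}.\tag{2.4}
$$
The number of regular sites is even, so reversing the order of the sites changes the sign of $\sigma$ and preserves the parities. Hence, for $0\le d\le N$,
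$$
\sum_{y>d}\sigma_yz^{y-d}=\frac{\eta(d+1)z-z^{N+1-d}}{1+z}-\tau\sum_{d_j>d}\eta_jz^{d_j-d}.\tag{2.5}
$$
Multiply (2.4) by $\sigma_y$ and sum over $y$. Now use $\sum_y\sigma_y\eta(y)=N-m$, formula (2.5) for $d=0,d_1,\dots,d_m$, and $z/(1+z)^2=(1-\tau^2)/4$. ∎

*Proof of Theorem 2.1.* Let $\mu_x$ be $1$ minus the charge at $x$. The indicators of $\mathcal O$ and $\mathcal E$ are $(\mu\pm\sigma)/2$, so
$$
\log\big(\Delta(\mathcal O)\Delta(\mathcal E)\big)=\frac12\sum_{x<y}\mu_x\mu_y\log(y-x)+\frac12\sum_{x<y}\sigma_x\sigma_y\log(y-x).\tag{2.6}
$$
The first term equals
$$
\frac12\log\Delta_N-\frac12\sum_jq_j\log(L_j!\,R_j!)+\frac12\sum_{i<j}q_iq_j\log(d_j-d_i).\tag{2.7}
$$
For the second, put $z=e^{-t}$. Then $\tau=\tanh(t/2)$, $v(r)=\int_0^\infty\frac{\tau z^r}{1+z}\frac{dt}t$, and $\log r=\int_0^\infty(z-z^r)\frac{dt}t$. So the second term is $\frac12\int_0^\infty(zQ(1)-Q(z))\frac{dt}t$, where $Q(1)=-(N-m)/2$. By Lemma 2.2 it equals
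$$
\frac{N-m}4\int_0^\infty\tau z\,\frac{dt}t-\frac m2v(1)-\frac18\int_0^\infty(1-\tau^2)(1-z^N)\frac{dt}t+\Theta.\tag{2.8}
$$

To evaluate the constants, let $D(s)=(1-2^{1-s})\zeta(s)$. The Mellin transforms of $\tau z$ and $\tau z/(1+z)$ are $\Gamma(s)(2D(s)-1)$ and $\Gamma(s)(2D(s-1)-D(s))$. Let $s\to0$, and use $D'(0)=\frac12\log\frac\pi2$ and $D'(-1)=3\log A-\frac14-\frac13\log2$. This gives
$$
\int_0^\infty\tau z\,\frac{dt}t=\log\frac\pi2,\qquad e^{-v(1)/2}=\kappa(2\pi)^{1/4}.
$$

These formulas also hold for $AD_{2n}$, which has no defects. Divide the two instances of (1.1). Since $N-m=2n-2l$, the constants combine to
$$
2^{-l}(\pi/2)^{-l/2}\kappa^m(2\pi)^{m/4}=\kappa^m(2\pi)^{(k-l)/4}.
$$
The third terms of (2.8) contribute $-\frac18\big(\log\frac N{2n}-u(2n)+u(N)\big)$ to the logarithm of the ratio. Together with (2.7), this is (2.2). ∎

## 3. The range of validity of Coulomb's law

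We say that *Coulomb's law holds* along a sequence of configurations if $\Theta\to0$. We say that it holds *stably* if this remains true however the defects are displaced by at most one site each. Set $d_0=0$, $d_{m+1}=N+1$, and
$$
g_j=d_{j+1}-d_j,\qquad G=\sum_{j=0}^m\frac1{g_j^2}.
$$

**Theorem 3.1.** (a) *Every configuration satisfies $|\Theta|\le\min\{m/2,\ G/4+2\sqrt G\}$.*

(b) *Moving each defect of parity $-1$ one site to the left produces a configuration whose correction is at least $u(1)G/8$.*

(c) *Coulomb's law holds stably if and only if $G\to0$. This requires $m=o(n^{2/3})$, and it is the case for evenly spread defects whenever $m=o(n^{2/3})$.*

*Proof.* (a) For each $i$ we have $\sum_{j>i}u(d_j-d_i)+v(N+1-d_i)\le v(1)$ and $v(d_i)\le v(1)$. Hence $|\Theta|\le mv(1)\le m/2$.

By convexity, $(d_{i+p}-d_i)^{-2}\le p^{-3}(g_i^{-2}+\dots+g_{i+p-1}^{-2})$. Summing over $i$ and $p$ gives $\sum_{i<j}(d_j-d_i)^{-2}\le\zeta(2)G$. Likewise $1/d_j\le j^{-2}\sum_{i<j}1/g_i$, so by Cauchy–Schwarz
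$$
\sum_j\frac1{d_j}\le\sum_{i\ge0}\frac2{(i+1)g_i}\le2\sqrt{\zeta(2)G}.\tag{3.1}
$$
The same bound holds for the right end. Now apply (2.1).

(b) The move replaces the nondecreasing sequence $d_j-j$ by $2\lfloor(d_j-j)/2\rfloor$. It therefore gives a valid configuration, with all parities $+1$ and gaps $g_j'\le2g_j$. All terms of (2.3) are now positive, and their sum is at least $\frac12\sum_{j=0}^mu(g_j')\ge u(1)G/8$.

(c) The condition $G\to0$ is preserved by unit displacements, so the equivalence follows from (a) and (b). Finally, $G\ge(m+1)^3/(N+1)^2$ by convexity, and evenly spread defects attain this bound up to a constant factor. ∎

**Corollary 3.2.** *Suppose that $|k-l|\le n$ and that the sites $1$ and $N$ are regular. With $p_j=L_j/(N-1)$,*
$$
\frac{\mathrm M(H,S)}{\mathrm M(AD_{2n})}=\Big(\frac\kappa{(N-1)^{1/4}}\Big)^m\,
\frac{\prod_{i<j}(p_j-p_i)^{q_iq_j/2}}{\prod_j\big(p_j^{L_j+\frac12}(1-p_j)^{R_j+\frac12}\big)^{q_j/2}}\;
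\exp O\Big(G+\sqrt G+\frac{|k-l|^3}n\Big).\tag{3.2}
$$

*Proof.* Stirling's formula gives
$$
L_j!\,R_j!=(N-1)!\sqrt{2\pi(N-1)}\;p_j^{L_j+\frac12}(1-p_j)^{R_j+\frac12}\,e^{O(1/L_j+1/R_j)}.
$$
By (3.1), these errors add up to $O(\sqrt G)$. Let $q=k-l$. The ratio $\Delta_{2n}(N-1)!^{\,q}/\Delta_N$ is a product of $q(q-1)/2$ integers between $2n$ and $N$. Thus
$$
\Lambda=(N-1)!^{\,q/2}(N-1)^{-q(q-1)/4}e^{O(|q|^3/n)}.
$$
Since $\sum_{i<j}q_iq_j=(q^2-m)/2$, the total power of $N-1$ in (2.2) is $-m/4$. Theorem 3.1(a) completes the proof. ∎

**Remark 2.** Let $k,l$ be fixed and $d_j=\alpha_jn+o(\sqrt n)$, with distinct real $\alpha_j\in(0,2)$. The function $L_j\log p+R_j\log(1-p)$ is stationary at $p_j$, with second derivative of order $n$ nearby. So each $p_j$ in (3.2) can be replaced by $\alpha_j/2$ at the cost of a factor $1+o(1)$. Also $\kappa(N-1)^{-1/4}\sim e^{1/4}/(2^{5/12}A^3n^{1/4})$. We recover [4, Theorems 8.11 and 8.14] with no arithmetic hypothesis.

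**Remark 3.** The failure at the threshold is explicit. Take $d_j=jg$ and $N+1=(m+1)g$, with $m\to\infty$ and $m^3/N^2\to\lambda\in(0,\infty)$. By (2.3), $\Theta\to\pi^2\lambda/48$ for odd $g$, and $\Theta\to-\pi^2\lambda/96$ for even $g$.

**Remark 4.** Dense clusters are covered too. Split the defects into blocks $O_a$ of successive defects, and let $\Theta_a$ be the part of the first sum in (2.3) internal to $O_a$. It depends only on the shape of $O_a$, and (2.1) gives
$$
\Big|\Theta-\sum_a\Theta_a\Big|\le\sum_{a<b}\frac{|O_a||O_b|}{8\operatorname{dist}(O_a,O_b)^2}+\sum_a\frac{|O_a|}{2\operatorname{dist}(O_a,\{0,N+1\})}.
$$
This is a superposition principle uniform in the number, sizes and shapes of the clusters.

## 4. Free defects: the globular cluster

Fix $n,k,l$ with $l\le n$, and choose $(H,S)$ with probability proportional to $\mathrm M(H,S)$. Put $c=2n/N\in(0,2]$ and
$$
r_0=\sqrt{1-c^2/4},\qquad r_1=\begin{cases}\min(1,1/c),&c<\sqrt2,\\ r_0,&c\ge\sqrt2.\end{cases}
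$$
For $r_0\le r\le r_1$ and $|x|<1$ define
$$
\rho_r(x)=\pm\frac2\pi\arccos\min\Big\{1,\ \frac{c\sqrt{(r^2-x^2)_+}}{1-x^2}\Big\},\tag{4.1}
$$
with the plus sign exactly when $x^2<2r^2-1$. Subscripts $\pm$ denote positive and negative parts.

Let $K(r)=\int_0^1(\rho_r)_+$. This function is continuous and strictly decreasing on $[r_0,r_1]$: as $r$ grows, the interval where $\rho_r>0$ shrinks and $\rho_r$ decreases on it. Moreover $K(r_1)=(1-c)_+\le k/N$, where for $c<1$ we use Lemma 4.2 below. We select $r$ as follows.

- In the *separated phase* $k/N\le K(r_0)$, let $r$ be the solution of $K(r)=k/N$.
- In the *mixed phase* $k/N>K(r_0)$, let $r=r_0$.

Let $\mathcal H(x)$ and $\mathcal S(x)$ count the monomers and separations at sites $\le N(1+x)/2$.

**Theorem 4.1.** *For all $n,k,l$ with $N\ge2$, with probability at least $1-N^{-m}$,*
$$
\sup_{|x|\le1}\Big|\mathcal H(x)-\mathcal S(x)-\frac N2\int_{-1}^x\rho_r\Big|\le C\sqrt m\,\log N.\tag{4.2}
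$$
*In the separated phase the same estimate holds for $\mathcal H$ and $\mathcal S$ individually, with densities $(\rho_r)_+$ and $(\rho_r)_-$.*

**Remark 5.** If $l=0$ then $r=1$. The globular cluster therefore has density
$$
\frac2\pi\arccos\frac c{\sqrt{1-x^2}},\qquad |x|\le\sqrt{1-c^2},\qquad c=\frac{2n}{2n+k}.
$$
One minus this density is the constrained equilibrium density that Rakhmanov [11] found for discrete Chebyshev polynomials. For $\log^2n\ll k\ll n$ the cluster becomes a semicircle, with a radius of $\sqrt{kN/2}$ sites.

**Remark 6.** For $r_0<r<r_1$, a central cloud of monomers is flanked by two intervals of zero defect density. Beyond them the density of separations rises from $0$ to $1$, and it equals $1$ for $|x|\ge r$. The two empty intervals close at $k/N=K(r_0)$. From then on, adding monomer–separation pairs no longer changes the charge profile.

The proof compares energy with the number of configurations, as is customary for discrete log-gases (see [10], [1]). We first compute the potential of (4.1).

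**Lemma 4.2.** *For $r_0\le r\le r_1$ we have $\int_0^1\rho_r=1-c$. The even function*
$$
U(x)=\int_{-1}^1(1-\rho_r(y))\log|x-y|\,dy
$$
*is nondecreasing on $[0,1]$, and is constant on each interval where $0<|\rho_r|<1$.*

*Proof.* Put $\gamma=1-r^2$ and $P(w)=c^2w(1-\gamma w)$, so that $P\big(\frac1{1-x^2}\big)=\frac{c^2(r^2-x^2)}{(1-x^2)^2}$. Since $\gamma\le c^2/4$, the equation $P=1$ has real roots
$$
0<w_1\le\frac1{2\gamma}\le w_2\le\frac1\gamma,
$$
where $w_2=\infty$ if $\gamma=0$. By the choice of $r_1$, either $w_1\ge1$ or $w_1=w_2$.

On the closed upper half-plane consider the Schwarz–Christoffel integral
$$
\theta(w)=\int_0^w\frac{P'(t)\,dt}{\sqrt{P(t)(1-P(t))}},
$$
with integrand positive on $(0,w_1)$. It satisfies $\sin^2(\theta/2)=P$. As $w$ increases along the real line, $\theta$ successively

- descends the imaginary axis to $0$, for $w<0$;
- runs from $0$ to $\pi$, for $0<w<w_1$;
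- goes up the line $\operatorname{Re}\theta=\pi$ and back, for $w_1<w<w_2$;
- runs from $\pi$ to $2\pi$, for $w_2<w<1/\gamma$;
- goes up the line $\operatorname{Re}\theta=2\pi$, for $w>1/\gamma$.

If $\gamma=0$, the path ends by going up $\operatorname{Re}\theta=\pi$. In all cases $\operatorname{Re}\theta\big(\frac1{1-x^2}\big)=\pi(1-\rho_r(x))$ for $|x|<1$. At infinity $\theta'$ is an imaginary multiple of $1/w$, up to terms of order $w^{-2}$, so $\operatorname{Re}\theta$ is bounded.

The function $\Psi(z)=-i\theta\big(\frac1{1-z^2}\big)$ is holomorphic in the first quadrant. It is purely imaginary on the imaginary axis, because $\theta$ is real on $(0,1)$. It therefore extends by reflection to the upper half-plane, and $\Psi\sim2c/z$ at infinity. Its imaginary part is bounded, with boundary values $-\pi(1-\rho_r)\mathbf 1_{(-1,1)}$. Hence
$$
\Psi(z)=\int_{-1}^1\frac{1-\rho_r(y)}{z-y}\,dy.
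$$
The behavior at infinity gives the first claim. The others follow from $U'(x)=\operatorname{Re}\Psi(x+i0)=\operatorname{Im}\theta\big(\frac1{1-x^2}\big)$ for $0<x<1$. ∎

*Proof of Theorem 4.1.* Rescale $[-1,1]$ to $[0,N]$. Write $\rho$ for the rescaled profile, and now let $U(x)=\int_0^N(1-\rho(y))\log|x-y|\,dy$. Identify site $x$ with the cell $(x-1,x]$. Let $f^+$ and $f^-$ be the indicators of the cells in $H$ and $S$, and put $f=f^+-f^-$. Set
$$
I(g)=-\iint g(x)g(y)\log|x-y|\,dx\,dy.
$$

*The weight of a configuration.* The average of the logarithmic kernel over two distinct cells $x,y$ is $\log|x-y|+O(|x-y|^{-2})$, and over a single cell it is constant. Only pairs containing a defect vary with the configuration. So (2.6), (2.8) and $|\Theta|\le m/2$ give
$$
\log\mathrm M(H,S)=\text{const}-\tfrac14I(1-f)+O(m)=\text{const}-\tfrac14I(f-\rho)-\tfrac12\int Uf+O(m),\tag{4.3}
$$
where the terms "const" depend only on $n,k,l$.

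Put $\rho^\pm=\rho_\pm+t(1-|\rho|)/2$, with $t\in[0,1]$ chosen so that $\int\rho^+=k$. Then $\int\rho^-=l$ and $\rho^++\rho^-\le1$. In the separated phase $t=0$.

Let $a\le b$ be the values of $U$ at the points corresponding to $x=0$ and $x=r$. Lemma 4.2 gives $a=b$ in the mixed phase. In both phases it gives $U\ge a$ and
$$
U=a\ \text{ where }\rho^+>0,\qquad U\ge b\ \text{ where }\rho^->0,\qquad U\le b\ \text{ where }\rho^-<1.\tag{4.4}
$$
Since $\int f^+=k$ and $\int f^-=l$, the integral $\int Uf$ differs by a constant from the nonnegative quantity
$$
\Pi(f)=\int\big[(U-a)f^++(b-U)_+f^-+(U-b)_+(1-f^-)\big].
$$

*A configuration of large weight.* Consider a network with three directed paths, one for each state of a site. Site $x$ sends one unit of flow to the $x$th nodes of these paths, divided according to the integrals of $\rho^+$, $\rho^-$ and $1-\rho^+-\rho^-$ over its cell. By the integrality theorem for flows, all edge values can be rounded up or down so as to give an integer flow.

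This produces a configuration $f_0$ with exactly $k$ monomers and $l$ separations, for which the functions $\int_0^y(f_0^\pm-\rho^\pm)$ are bounded. Moreover, no site receives a state whose density vanishes throughout its cell. The oscillation of $U$ on a cell is $O(\log N)$, so (4.4) gives $\Pi(f_0)=O(m\log N)$. Here the last term of $\Pi$ involves at most two cells.

For any configuration, $h(y)=\int_0^y(f-\rho)$ vanishes outside $[0,N]$ and satisfies $|h'|\le2$ and $\|h'\|_1\le2m$. By Plancherel's theorem,
$$
I(f-\rho)=\frac12\int|\xi|\,|\hat h(\xi)|^2d\xi=\frac12\int\|h(\cdot+t)-h\|_2^2\,\frac{dt}{t^2}.
$$
For $f_0$ the function $h$ is bounded, so $\|h(\cdot+t)-h\|_2^2\le C\min(mt^2,m|t|,N)$. Thus $I(f_0-\rho)=O(m\log N)$.

*Conclusion.* Comparing with $f_0$ in (4.3), we see that each configuration has probability at most $\exp\big(Cm\log N-\frac14I(f-\rho)\big)$. There are at most $N^m$ configurations. So $I(f-\rho)=O(m\log N)$ with probability at least $1-N^{-m}$.

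Split $\int|\hat h|$ at $|\xi|=1/N$ and $|\xi|=1$, and apply Cauchy–Schwarz to the last two ranges:
$$
2\pi\|h\|_\infty\le\int|\hat h|\le2\|h\|_\infty+2\sqrt{I(f-\rho)\log N}+C\|h'\|_2 .
$$
As $\|h'\|_2^2\le4m$, this proves (4.2).

In the separated phase, let $J$ be the interval where $\rho>0$. Then $\int_J\rho=k=\int f^+$, and therefore
$$
\|f^+-f\mathbf 1_J\|_1=\int_{J^c}f^++\int_Jf^-=\int_J(\rho-f)\le2\|h\|_\infty.
$$
This gives the estimate for $\mathcal H$. The one for $\mathcal S$ follows by subtraction. ∎

## 5. Dilute monomers: a Gaussian $\beta$-ensemble

In this section $l=0$ and the $k$ monomers are random as in Section 4. Let $\xi_j=d_j-\frac{N+1}2$ be their centered positions. Let $\mathbf G$ be the law on $x_1<\dots<x_k$ with density proportional to
$$
\prod_{i<j}(x_j-x_i)^{1/2}\prod_je^{-x_j^2/N}.
$$
This is the Gaussian $\beta$-ensemble with $\beta=\frac12$. By *rounding* we mean moving each $x_j$ to the nearest point of $\mathbb Z+\frac{N+1}2$.

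**Theorem 5.1.** *Let $n\to\infty$ and $k=k(n)\ge1$. The total variation distance between the law of $(\xi_1,\dots,\xi_k)$ and the rounding of $\mathbf G$ tends to $0$ if and only if $k=o(n^{3/7})$. It tends to $1$ if $k/n^{3/7}\to\infty$.*

**Remark 7.** For $k\to\infty$ with $k=o(n^{3/7})$, the limit theorems of [13] and [12] transfer to the monomers. The rescaled process in the bulk of the cluster converges to $\mathrm{Sine}_{1/2}$. At the edge, $k^{1/6}\sqrt{8/N}\,\big(\xi_k-\sqrt{kN/2}\big)$ converges to the Tracy–Widom law with $\beta=\frac12$.

Write $x_{ij}=x_i-x_j$ and
$$
s=\sqrt{N/k}\ge1,\qquad \varepsilon=ks^{-3/2}=k^{7/4}N^{-3/4}.
$$
Thus $s$ is the order of the typical spacing, and $k=o(n^{3/7})$ means $\varepsilon\to0$. The threshold occurs where the smallest gap reaches the lattice scale; compare the results on smallest gaps of circular ensembles in [7], [14]. We derive the bound we need from a loop equation, a method going back to [9].

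Let $V$ be even and $C^2$, with $1/N\le V''\le3/N$. For $a\ge0$ set
$$
w_a(x)=\prod_{i<j}(x_{ij}^2+a^2)^{1/4}\prod_je^{-V(x_j)}.
$$
Let $Z_a$ be its integral over $x_1<\dots<x_k$, and let $\mathbf P_a$, $\mathbf E_a$ be the corresponding law and expectation. Integration by parts against the vector field $(x_j^{2p-1})_j$ gives $\mathbf E_0\sum x_j^{2p-1}V'(x_j)\le C_pk\,\mathbf E_0\sum x_j^{2p-2}$. Since $xV'(x)\ge x^2/N$, it follows that
$$
\mathbf E_0\sum_jx_j^{2p}\le C_p\,k\,(kN)^p.\tag{5.1}
$$

**Lemma 5.2.** *For $0<a\le s/2$,*
$$
\mathbf E_0\sum_{i<j}\log\Big(1+\frac{a^2}{x_{ij}^2}\Big)\le4\log\frac{Z_a}{Z_0}\le Ck\Big(\frac as\Big)^{3/2}.
$$

*Proof.* The first inequality is Jensen's. For the second, write the pair force as $F(x)=\lambda(x)/x$, where $\lambda(x)=\frac{x^2}{2(x^2+a^2)}$. Let $\varphi(x)=\chi(x)/x$, where $\chi$ is even, is constant for $x\ge s$, and is given by
$$
\chi(x)=\frac x{(x^2+a^2)^{1/4}}\int_0^x\frac{dy}{(y^2+a^2)^{3/4}},\qquad0\le x\le s.
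$$
Then $\chi(x)/\sqrt x$ increases on $[0,s]$, and $\frac12\le\chi(a)\le\chi(s)\le3\sqrt{s/a}$. Moreover,
$$
\varphi'+F\varphi=\frac1{x^2+a^2}\quad(|x|<s),\qquad\varphi'+F\varphi\ge-\frac{\chi(s)}{x^2}\quad(|x|>s).\tag{5.2}
$$

Integrate the symmetric function $w_a$ by parts on $\mathbb R^k$ against the vector field $\big(\sum_{j\ne i}\varphi(x_{ij})\big)_i$. This gives
$$
\mathbf E_a\Big[2\sum_{i<j}(\varphi'+F\varphi)(x_{ij})+\sum_{\text{triples}}T\Big]=\mathbf E_a\sum_{i<j}\varphi(x_{ij})\big(V'(x_i)-V'(x_j)\big)\le\frac{3k\chi(s)}{2s^2},\tag{5.3}
$$
where $T$ is the sum of $\varphi(x_{ij})F(x_{ip})$ over the six orderings $(i,j,p)$ of the triple. If the triple has left gap $\alpha$, right gap $\alpha'$, and $\gamma=\alpha+\alpha'$, direct expansion gives
$$
\begin{aligned}
\alpha\alpha'\gamma\,T={}&\alpha'\big[\chi(\alpha)(\lambda(\gamma)-\lambda(\alpha'))+\lambda(\alpha)(\chi(\gamma)-\chi(\alpha'))\big]\\
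&+\alpha\big[\chi(\alpha')(\lambda(\gamma)-\lambda(\alpha))+\lambda(\alpha')(\chi(\gamma)-\chi(\alpha))\big].
\end{aligned}
$$
Both $\chi$ and $\lambda$ are nondecreasing on $[0,\infty)$, so $T\ge0$. If $\gamma>s$ and $\alpha'\le s/2$, then $\lambda(\alpha)\ge\frac14$ and $\chi(\gamma)-\chi(\alpha')\ge(1-2^{-1/2})\chi(s)$. In that case $T\ge\chi(s)/(16\gamma^2)$.

Call $x_j$ *crowded* if $[x_j-s/2,x_j)$ contains at least $48$ points. If $x_j-x_i>s$ and $x_j$ is crowded, the triples with outer points $x_i,x_j$ contribute at least $3\chi(s)/x_{ij}^2$. An interval of length $s/2$ contains at most $48$ uncrowded points. So the sum of $x_{ij}^{-2}$ over pairs with $x_j-x_i>s$ and $x_j$ uncrowded is at most $Ck/s^2$.

By (5.2), the bracket in (5.3) is therefore at least
$$
\frac12\sum_{i<j}\frac1{x_{ij}^2+a^2}-\frac{Ck\chi(s)}{s^2}.
$$
Hence
$$
\frac d{da}\log Z_a=\frac a2\,\mathbf E_a\sum_{i<j}\frac1{x_{ij}^2+a^2}\le Cka^{1/2}s^{-3/2}.
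$$
Integrating in $a$ proves the lemma. ∎

*Proof of Theorem 5.1. Sufficiency.* Assume $\varepsilon\to0$. Then $s\to\infty$ and $k^2/N\le\varepsilon$. By Theorem 2.1, the probability of $\xi$ is $w(\xi)/Z$, where $Z=\sum_\xi w(\xi)$ and
$$
w(\xi)=\prod_{i<j}|\xi_{ij}|^{1/2}\,e^{\Theta-\sum_jV_0(\xi_j)},\qquad V_0(x)=\tfrac12\log\Big[\Gamma\big(\tfrac{N+1}2+x\big)\Gamma\big(\tfrac{N+1}2-x\big)\Big].
$$
The function $V_0''$ increases with $|x|$, and equals $\frac{2N}{N^2-4x^2}+O(N^{-2})$ for $|x|\le3N/8$. Let $V$ be the $C^2$ function that agrees with $V_0$ on $|x|\le N/4$ and has constant second derivative outside. For large $N$ we then have $1/N\le V''\le3/N$ and
$$
|V'(x)-2x/N|\le C\big(|x|/N^2+|x|^3/N^3\big).\tag{5.4}
$$
Also $V\le V_0$ at all sites, and $V\le V_0-1$ at sites with $|x|\ge3N/8$.

Each monomer contributes at most $\frac12$ to the boundary sum in (2.3), and $O(1/N)$ if $|\xi_j|\le3N/8$. Thus
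$$
\log\frac{w(\xi)}{w_0(\xi)}\le\frac18\sum_{i<j}\xi_{ij}^{-2}+\frac{Ck}N.\tag{5.5}
$$
If $\max|\xi_j|\le N/4$, the same bound holds for the absolute value of the left side.

We compare $w(\xi)$ with integrals over the unit cube $B(\xi)$ centered at $\xi$. Let $g\ge1$, and let $X$ be the difference of two independent uniform variables on $[-\frac12,\frac12]$. On $[g-1,g+1]$ the second derivative of $\frac14\log(x^2+4)$ is at least $-g^{-2}$. Therefore
$$
\mathbf E\,\tfrac14\log\big((g+X)^2+4\big)\ge\tfrac12\log g+\frac{\log5}{4g^2}-\frac1{12g^2}\ge\tfrac12\log g+\frac1{8g^2}.
$$
Jensen's inequality and (5.5) now give, for every configuration,
$$
w(\xi)\le e^{Ck/N}\int_{B(\xi)}w_2.\tag{5.6}
$$

In the other direction, $\log w_0$ is concave on the interior of $B(\xi)$, so
$$
\int_{B(\xi)}w_0\le w_0(\xi)\exp\big(|\nabla\log w_0(\xi)|^2/24\big).
$$
Use (5.5) and the identity $\sum_i\big(\sum_{j\ne i}\xi_{ij}^{-1}\big)^2=2\sum_{i<j}\xi_{ij}^{-2}$. For $\max|\xi_j|\le N/4$ we obtain
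$$
\int_{B(\xi)}w_0\le w(\xi)\,e^{CY},\qquad Y=\sum_{i<j}\xi_{ij}^{-2}+\sum_j\frac{\xi_j^2}{N^2}+\frac kN.\tag{5.7}
$$

By Lemma 5.2 with $a=1$ and by (5.1), both $\sum_{i<j}\log(1+x_{ij}^{-2})$ and $\sum_jx_j^2/N^2$ tend to $0$ in $\mathbf P_0$-probability. So, with probability tending to $1$, rounding produces distinct points in $[-N/4,N/4]$ with $Y=o(1)$. Summing (5.7) gives $Z\ge(1-o(1))Z_0$. Lemma 5.2 with $a=2$ gives $Z_2/Z_0\to1$.

It follows from (5.6) that $w(\xi)/Z\le(1+o(1))\mathbf P_2(B(\xi))$ uniformly in $\xi$. So the law of $\xi$ is within $o(1)$ of the rounding of $\mathbf P_2$ in total variation. Since $w_0\le w_2$ and $Z_2/Z_0\to1$, the law $\mathbf P_2$ is within $o(1)$ of $\mathbf P_0$.

Finally, minus the logarithm of the density of $\mathbf G$ has Hessian at least $2/N$ on the convex set $x_1<\dots<x_k$. For such a measure, the logarithmic Sobolev inequality (see [2]) bounds relative entropy by $N/4$ times relative Fisher information. With (5.4) and (5.1) this gives
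$$
\operatorname{Ent}(\mathbf P_0\,|\,\mathbf G)\le\frac N4\,\mathbf E_0\sum_j\Big(V'(x_j)-\frac{2x_j}N\Big)^2\le\frac{Ck^4}{N^2}\to0.
$$
Pinsker's inequality finishes the proof of sufficiency.

*Necessity.* Now take $V=x^2/N$, so that $\mathbf P_0=\mathbf G$. Say that two points *collide* if they round to the same site, and let $\mathcal A$ be the event that there is no collision. Monomers never collide, so the distance in the theorem is at least $\mathbf G(\mathcal A^c)$.

Fix $R\ge4$. In a set of $k-1$ points, call an interval $J=(p,p')$ between neighbors *good* if $s/R\le|J|\le Rs$ and the sum of $\operatorname{dist}(\cdot,J)^{-2}$ over the other points is at most $R/s^2$. Let $\nu$ be the number of points $x_i$ that lie in a good interval of the remaining ones. We make three observations.

- By Lemma 5.2 with $a=s/\sqrt R$, the expected number of $j$ with $\sum_{i\ne j}x_{ij}^{-2}>R/(2s^2)$ is $O(kR^{-3/4})$. Indeed, each such $j$ has $\sum_{i\ne j}\log(1+a^2/x_{ij}^2)\ge\log\frac32$.
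- By (5.1), the expected number of $j$ with $|x_j|>\sqrt R\,ks$ is $O(k/R)$.
- Among the $i$ with $|x_{i\pm1}|\le\sqrt R\,ks$, at most $4k/\sqrt R$ have $x_{i+1}-x_{i-1}>Rs$.

Therefore
$$
\mathbf E_0(k-\nu)\le Ck/\sqrt R+C.\tag{5.8}
$$

Label the points at random and condition on all but one. Suppose that the fixed points have no collision, and let $J=(p,p')$ be a good interval for them. The conditional density of the last point is proportional to $|t-p|^{1/2}|t-p'|^{1/2}e^{\phi(t)}$.

Put $\delta=1/(2R)$. On the $\delta$-neighborhood of $J$ we have $|\phi''|\le(2R+2)/s^2$. So $\phi$ is within $C_R$ of an affine function there, which by symmetry we may assume to be nonincreasing.

The points $t'$ that collide with $p$ and satisfy $\delta/2\le|t'-p|\le\delta$ form a set of length at least $\delta/2$. Each $t\in J$ that does not collide with $p$ lies to the right of all such $t'$. Since $|t'-p'|\ge|J|/2$, the density at $t$ is at most $C_R\sqrt s$ times the density at $t'$. Hence the conditional probability of falling in $J$ without a collision is at most $C_Rs^{3/2}$ times that of colliding with $p$ or $p'$.

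Sum over good intervals and over labels. A configuration with exactly one collision is counted at most four times, so
$$
\mathbf E_0[\nu\,\mathbf 1_{\mathcal A}]\le C_Rs^{3/2}\,\mathbf G(\mathcal A^c).
$$
By (5.8) and Markov's inequality,
$$
\mathbf G(\mathcal A)\le\mathbf G(\nu<k/2)+\frac2k\mathbf E_0[\nu\,\mathbf 1_{\mathcal A}]\le\frac C{\sqrt R}+\frac Ck+\frac{C_R}\varepsilon\,\mathbf G(\mathcal A^c).
$$
If $\varepsilon$ is bounded away from $0$ along a subsequence, then $k\to\infty$ along it. Choosing $R$ large shows that $\mathbf G(\mathcal A^c)$ is then bounded away from $0$. If $\varepsilon\to\infty$, the same inequality gives $\mathbf G(\mathcal A)\to0$. ∎

## 6. Concluding remarks

Theorems 2.1 and 3.1 describe the interaction of defects on $\ell$ for all numbers of defects and at all scales. They rest on (1.1), and our method does not reach defects off the axis. It would be interesting to know what replaces the exponent $\frac23$ there.

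Two questions about free defects remain open. In the mixed phase, Theorem 4.1 determines the net charge but not the separate densities of monomers and separations. Also, Theorem 5.1 concerns the whole configuration, so its failure beyond $n^{3/7}$ does not rule out local convergence. We expect, but have not proved, that the $\beta=\frac12$ statistics persist in the bulk for all $k=o(n)$, and at the edge of the cluster even for $k$ of order $n$.
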